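\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}

\newcommand{\TC}{{\sc Tree Compatibility}}
\newcommand{\lev}{\mathrm{lev}}
\def\qqed{\hfill $\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title{Reconstructing phylogenetic trees from few unrooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\TC\ asks whether $k$ unrooted phylogenetic trees on overlapping subsets of $n$ taxa are displayed by a single tree.
The problem is NP-hard, and the best known dependence of the running time on $k$ is $2^{O(k^2)}$.
This bound is due to Baste, Paul, Sau, and Scornavacca, who asked whether it can be improved.

In this paper, we determine the optimal dependence on $k$ under the Exponential Time Hypothesis (ETH).
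We solve \TC\ in $2^{O(k\log k)}n^{O(1)}$ time, and in $2^{O(k)}n^{O(1)}$ time for binary trees.
We also prove that there is no $2^{o(k\log k)}n^{O(1)}$-time algorithm for general trees unless ETH fails.
\end{abstract}

\section{Introduction}
A {\it phylogenetic tree} on a finite set $L$ of taxa is an unrooted tree with leaf set $L$ and no node of degree two.
It is {\it binary} if every internal node has degree three.
Deleting an edge divides the leaves into two sets, which we call {\it sides} of the tree.
A tree $S$ on a superset of $L$ {\it displays} a tree $T$ on $L$ if every side of $T$ is of the form $X\cap L$ for a side $X$ of $S$.
Different genes are usually sequenced for different sets of species, and so one has to decide whether several trees describe the same history; see~\cite[Chapter~6]{SS03}.
\begin{description}
\item[\underline{\TC}]
\item[Given:] Phylogenetic trees $T_1,\dots,T_k$ on $L_1,\dots,L_k$, where $V:=\bigcup_i L_i$ has $n$ elements.
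\item[Problem:] Find a tree on $V$ displaying all $T_i$, or report that there is none.
\end{description}
If such a tree exists, then the input is said to be {\it compatible}.

Steel~\cite{Steel92} proved that \TC\ is NP-hard even when every $T_i$ is a quartet tree $ab||cd$, that is, a binary tree on four leaves with side $\{a,b\}$.
The following positive results are known.
\begin{itemize}
\item The rooted version is solvable in polynomial time by the algorithm of Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU81}.
Trying all positions of the roots solves \TC\ in $n^{O(k)}$ time.
\item Hirai and Iwamasa~\cite{HI22} gave polynomial-time algorithms for complete and full multipartite systems of quartet trees.
\item Bryant and Lagergren~\cite{BL06} showed, through treewidth and monadic second-order logic, that the problem is fixed-parameter tractable in $k$.
\item Baste, Paul, Sau, and Scornavacca~\cite{BPSS17} gave an explicit algorithm that takes $2^{O(k^2)}$ times the input size.
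They asked whether the function $2^{O(k^2)}$ can be improved, and what lower bounds follow from the Exponential Time Hypothesis (ETH).
\end{itemize}
To our knowledge, the last bound has not been improved, even for binary trees.
In the other direction, Steel's reduction excludes $2^{o(k)}n^{O(1)}$ time under ETH, already for quartet trees; see~\cite{DLN25}.

In this paper, we close the gap. Our main results are:
\begin{thm}\label{thm:upper}
\TC\ can be solved in $2^{O(k\log k)}n^{O(1)}$ time.
If all input trees are binary, then it can be solved in $2^{O(k)}n^{O(1)}$ time.
\end{thm}
\begin{thm}\label{thm:lower}
Unless ETH fails, \TC\ cannot be solved in $2^{o(k\log k)}n^{O(1)}$ time.
\end{thm}
Thus both exponents in Theorem~\ref{thm:upper} are optimal up to constant factors.
In particular, unresolved nodes in the input make the problem strictly harder under ETH.

Our algorithms are based on the approach of Hirai and Iwamasa~\cite{HI22}.
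They regard the unknown tree as a laminar family, determine its members only up to an equivalence, and postpone the assembly of a laminar family.
Their building block is that the members separating a fixed pair of leaves form a chain; the chains of different pairs are then combined.
We give each input tree its own pair of leaves, and combine the resulting chains into one preorder.
In~\cite{HI22} the completeness of the input makes the result unique.
Here uniqueness fails, but we show that it fails only at places where two chains conflict, and that two chains of a compatible input conflict only a bounded number of times.

We also borrow from other sources.
Lemmas~\ref{lem:branch} and~\ref{lem:hered} are a form of the algorithm of~\cite{ASSU81}.
Compatibility was characterized by legal cuts in~\cite{VF14}.
Our preorder is analogous to the representation of minimum cuts in~\cite{PQ80}, and our search for the pairs of leaves resembles important separators~\cite{Marx06} and flow-augmentation~\cite{KKPW24}.
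Lemma~\ref{lem:count} is a variant of the bound on downsets used for counting stable matchings~\cite{KOW18}, and we prove it by the random-order method of~\cite{PP21,Rad97}.
Grouping variables into sets of logarithmic size is standard in lower bounds of this type~\cite{LMS18}.

\paragraph{Organization.}
Section~\ref{sec:general} treats trees of arbitrary degree, and Section~\ref{sec:binary} treats binary trees.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
Section~\ref{sec:remark} lists what our results do not cover.

\paragraph{Preliminaries.}
We may assume that $k\ge2$ and $|L_i|\ge 2$ for all $i$; auxiliary trees may have a single leaf.
A set $X$ {\it cuts} a set $B$ if $\emptyset\neq X\cap B\neq B$.
Let $T$ be a tree on $L$.
A set $X$ is {\it legal for} $T$ if there is no side $A$ of $T$ such that $X$ cuts both $A$ and $L\setminus A$.
This depends only on the bipartition of $L$ induced by $X$.
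A set is {\it legal} if it is legal for all input trees.
The following is immediate.
\begin{description}
\item[(P1)] Let $X$ be legal for $T$, and let $A$ be a side of $T$ such that some leaf lies outside $A\cup X$.
Then $X\cap L$ and $A$ are nested or disjoint.
In particular, if $X$ cuts $A$, then $X\cap L\subseteq A$.
\end{description}
Buneman's theorem (see~\cite[Section~3.1]{SS03}) states that phylogenetic trees correspond to the families of pairwise noncrossing bipartitions that contain all trivial ones.
Binary trees correspond to the maximal such families. This gives:
\begin{description}
\item[(P2)] A binary tree on a superset of $L$ displays $T$ if and only if all its sides are legal for $T$.
If $T$ is binary and $X$ is legal for $T$ and cuts $L$, then $X\cap L$ is a side of $T$.
\end{description}
A {\it hierarchy} on $C\subseteq V$ is a maximal laminar family of nonempty subsets of $C$, or equivalently, a rooted binary tree on $C$.
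It is {\it legal} if all its members are legal, and $C$ is {\it buildable} if it has a legal hierarchy.
A legal disjoint union of two buildable sets is buildable.
Every displaying tree can be refined to a binary one.
Hence, by (P2), the input is compatible if and only if $V$ is buildable, and a legal hierarchy on $V$ gives a displaying tree.

\section{Trees of arbitrary degree}\label{sec:general}
\subsection{Prime sets and {\sc Opening}}
In this subsection, we isolate the only step of the construction of a hierarchy that requires a choice.
Let $C$ be a nonempty legal set.
A tree $T_i$ is {\it inner} for $C$ if $L_i\subseteq C$.
Suppose that $C$ cuts $L_i$.
The {\it branches} of $C$ in $T_i$ are the maximal sides of $T_i$ properly contained in $C\cap L_i$; if $C\cap L_i$ is a singleton, then it is the only branch.
By (P1), the branches partition $C\cap L_i$.
The {\it blocks} of $C$ are its branches in all trees and the leaf sets of its inner trees.

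\begin{lem}\label{lem:branch}
Suppose that $C$ cuts $L_i$.
\begin{description}
\item[{\rm (1)}] Every union of branches of $C$ in $T_i$ is legal for $T_i$.
\item[{\rm (2)}] If a legal set $Y\subseteq C$ cuts a branch $B$ in $T_i$, then $Y\cap L_i\subseteq B$.
In particular, if $Y$ and $C\setminus Y$ are legal, then $Y$ cuts no branch.
\end{description}
\end{lem}
\begin{proof}
Fix $q\in L_i\setminus C$.
By (P1), a side avoiding $q$ is disjoint from $C$, contains $C\cap L_i$, or lies in one branch.
This gives (1).
The first part of (2) is (P1).
If both $Y$ and $C\setminus Y$ are legal and cut $B$, then $C\cap L_i\subseteq B$, which is impossible for a branch with two or more elements.
\end{proof}

\begin{lem}\label{lem:hered}
Let $C$ be buildable, and let $C'\subseteq C$ be a nonempty legal set that cuts the leaf set of no inner tree of $C$.
Then $C'$ is buildable.
\end{lem}
\begin{proof}
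The nonempty sets $Y\cap C'$, for $Y$ in a legal hierarchy on $C$, form a hierarchy on $C'$.
If $T_i$ is inner, then $Y\cap C'\cap L_i$ is $\emptyset$ or $Y\cap L_i$.
Otherwise fix $q\in L_i\setminus C$, and let $A$ be a side avoiding $q$.
Each of $Y\cap L_i$ and $C'\cap L_i$ lies in $A$, is disjoint from $A$, or contains $A$.
Hence the same holds for their intersection.
In both cases $Y\cap C'$ is legal for $T_i$.
\end{proof}

The {\it components} of $C$ are the connected components of the hypergraph of its blocks, and $C$ is {\it prime} if it has only one.
Every union of components is legal by Lemma~\ref{lem:branch}~(1).
Thus, by Lemma~\ref{lem:hered}, $C$ is buildable if and only if all its components are.
By repeatedly replacing a nonprime set with its components, we obtain the {\it prime parts} of $C$ in polynomial time.
Again $C$ is buildable if and only if all its prime parts are.

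A {\it split} of $C$ is a partition $(X,C\setminus X)$ into two nonempty sets.
It is {\it valid} if both sets are buildable, and it {\it opens} the inner trees whose leaf sets are cut by $X$.
The blocks other than the leaf sets of the opened trees are called {\it intact}.
By Lemma~\ref{lem:branch}~(2), a valid split cuts no intact block.
Hence every valid split of a prime set opens a tree, and a buildable prime set with at least two elements has an inner tree.
We are left with the following subproblem.
\begin{description}
\item[\underline{\sc Opening}]
\item[Given:] A prime set $C$ having an inner tree.
\item[Problem:] List splits of $C$ so that, if $C$ is buildable, at least one of them is valid.
\end{description}

We first show that it suffices to look for splits of a special form.
Let $(X,C\setminus X)$ be valid.
A set $D$ with $\emptyset\ne D\subsetneq X$ is {\it movable from} $X$ if $D$ cuts no intact block, and $D$ and $X\setminus D$ are legal for all opened trees.

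\begin{lem}\label{lem:move}
If $D$ is movable from $X$, then $(X\setminus D,(C\setminus X)\cup D)$ is valid, and every tree that it opens is opened by $(X,C\setminus X)$.
\end{lem}
\begin{proof}
The sets $D$, $X\setminus D$, and $(C\setminus X)\cup D$ cut no intact block.
This proves the last assertion and, by Lemma~\ref{lem:branch}~(1), their legality for the trees that are not opened.
On an opened tree, the third set is the complement of the second.
So all three are legal.
The first two are buildable by Lemma~\ref{lem:hered} applied to $X$.
The third is the disjoint union of the buildable sets $C\setminus X$ and $D$.
\end{proof}

Fix two leaves of each input tree, and call them its {\it terminals}.
The {\it marks} of $C$ are the following at most $2k$ taxa.
For each inner tree, take its two terminals.
For each tree whose leaf set is cut by $C$, take one leaf from each of two of its branches (or from the only branch).
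For a valid split $(X,C\setminus X)$ and $Y\in\{X,C\setminus X\}$, we say that two taxa are {\it linked in} $Y$ if they are joined by a sequence of taxa of $Y$ in which any two consecutive ones share an intact block of $C$ or a branch of $Y$ in an opened tree.

\begin{prop}\label{prop:normal}
Let $C$ be a buildable prime set with $|C|\ge2$.
Then there are a valid split $(X,C\setminus X)$ and marks $z\in X$, $z'\in C\setminus X$ satisfying the following.
\begin{itemize}
\item[{\rm (i)}] Every set movable from $X$ contains $z$.
\item[{\rm (ii)}] Every opened tree has a leaf linked to $z$ in $X$ and a leaf linked to $z'$ in $C\setminus X$.
\end{itemize}
\end{prop}
\begin{proof}
We first find a valid split having marks in both parts.
There are at least two marks, since $C$ has an inner tree.
In a legal hierarchy on $C$, let $C=C^0\supsetneq\dots\supsetneq C^m$ be the members containing all marks, and let $X_1,X_2$ be the children of $C^m$.
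Both children contain marks.

Consider a tree in which $C$ has at least two branches.
Each $C^s$ meets two of them, and so cuts none by Lemma~\ref{lem:branch}~(2).
If $X_2$ cut a branch, then so would $X_1$, and $C^m$ would meet no other branch of this tree.
Hence $X_2$ cuts no branch either.
It follows that $C\setminus C^s$ and $C\setminus X_2$ are legal: on an inner tree they are complements of legal sets, and on the other trees they are unions of branches.
Each $C^{s-1}\setminus C^s$ is a member of the hierarchy.
By induction, $C\setminus C^s$ is buildable for $s\ge1$, and then so is $C\setminus X_2=(C\setminus C^m)\cup X_1$.
Thus $(X_2,C\setminus X_2)$ is as required.

Among the valid splits with marks in both parts, take $(X,C\setminus X)$ opening the fewest trees and, subject to this, with $|X|$ minimum.
Choose marks $z\in X$ and $z'\in C\setminus X$.
Then (i) follows from Lemma~\ref{lem:move}.
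Let $K$ be the set of taxa linked to $z$ in $X$.
If $K\ne X$, then $X\setminus K$ is movable by Lemma~\ref{lem:branch}~(1), contradicting (i).
So $K=X$.
Let $K'$ be the set of taxa linked to $z'$ in $C\setminus X$.
Similarly, either $K'=C\setminus X$ or $(C\setminus X)\setminus K'$ is movable from $C\setminus X$.
In either case $(K',C\setminus K')$ is valid, has marks in both parts, and opens no new tree.
By minimality it opens all the trees opened by $(X,C\setminus X)$, and so they all meet $K'$.
\end{proof}

\subsection{Pinned trees}\label{subsec:pinned}
A {\it pinned tree} is a tree $T$ on $L$ with two distinct leaves $p,q$, called its {\it pins}.
Let $p=v_0,v_1,\dots,v_h=q$ be the path between them.
The {\it level} $\lev(y)$ of a leaf $y$ is the index of the node of this path nearest to $y$.
The {\it twigs} are $\{p\}$, $\{q\}$, and the leaf sets of the subtrees attached to the path by a single edge.
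Every side avoiding $q$ either lies in a twig or is a {\it level set} $\{y\mid \lev(y)\le s\}$ with $s<h$.
The level sets are the chain of sides separating $p$ from $q$, as in~\cite[Section~2.2.1]{HI22}.

Write $y\le y'$ if $y,y'$ share a twig or $\lev(y)<\lev(y')$.
This is a preorder on $L$.
An {\it ideal} of a preorder is a downward closed set.
The above description of the sides gives:
\begin{description}
\item[(P3)] A set $X$ with $p\in X\not\ni q$ is legal for $T$ if and only if $X\cap L$ is an ideal.
Every union of twigs of one level is legal for $T$.
If $T$ is binary, then each level is a single twig, and any two leaves are comparable.
\end{description}

A {\it pinned system} on a set $W$ consists of pinned trees $(T_j,p_j,q_j)$ for $j\in J$, with leaves in $W$, and {\it bundles} $\mathcal B_j$ for $j\in J'$, where $J\cap J'=\emptyset$.
A bundle is a family of pairwise disjoint subsets of $W$.
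Let $\preceq$ be the smallest preorder on $W$ that contains the preorders of the pinned trees and makes any two elements of a member of a bundle equivalent.
Its equivalence classes are called {\it pieces}.
A piece is {\it long in} $T_i$ if it contains two leaves of $T_i$ of different levels, and is {\it long} if it is long in some pinned tree.

\begin{exmp}
Let $T_1=p_1a||bq_1$ and $T_2=p_2b||aq_2$.
Then $a\preceq b$ by $T_1$ and $b\preceq a$ by $T_2$, and so $\{a,b\}$ is a long piece.
The two trees are displayed by the tree with sides $\{p_1,a\}$, $\{p_2,b\}$, $\{q_1,q_2\}$, and also by the tree with sides $\{p_1,p_2\}$, $\{b,q_1\}$, $\{a,q_2\}$.
In the first, the piece is on the same side as $p_1,p_2$; in the second, it is on the same side as $q_1,q_2$.
Long pieces are where such choices arise. \qqed
\end{exmp}

A set $X\subseteq W$ {\it fits} the system if $p_j\in X\not\ni q_j$ for all $j\in J$, $X$ cuts no member of a bundle, and $X$ is a side of a binary tree $S$ on $W$ that displays all pinned trees and satisfies:
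\begin{itemize}
\item[$(*)$] If a side $Y$ of $S$ with $Y\subsetneq X$ or $Y\subsetneq W\setminus X$ cuts a member of a bundle, then $Y$ meets no other member of that bundle.
\end{itemize}
By (P2) and (P3), a fitting set is an ideal of $\preceq$.
The next lemma is the key to both algorithms.

\begin{lem}\label{lem:label}
Suppose that some set fits the system.
Then the long pieces can be given pairwise distinct labels $(i,j,\tau)\in J\times(J\cup J')\times\{1,2,3,4\}$ such that a piece with label $(i,j,\tau)$ is long in $T_i$, and either meets $L_j$ (if $j\in J$) or contains a member of $\mathcal B_j$ (if $j\in J'$).
\end{lem}
\begin{proof}
Let $X$ fit, with tree $S$.
We label the long pieces in $X$ using $\tau\in\{1,2\}$.
Exchanging all $p_j$ with $q_j$ reverses $\preceq$ and makes $W\setminus X$ fit, so the other pieces can be labeled in the same way using $\tau\in\{3,4\}$.

Let $D\subseteq X$ be a piece containing $y,y'\in L_i$ with $\lev(y)<\lev(y')$.
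Since $S$ displays $T_i$, it has a side $Y$ containing $p_i,y$ and avoiding $y',q_i$.
Sides containing $p_i$ and avoiding $q_i$ are nested, and $y'\in X\setminus Y$.
Hence $Y\subsetneq X$, and $Y$ contains no $q_j$.
There is a sequence of generating relations of $\preceq$ from $y'$ to $y$, and it stays in $D$.
One of them is a relation $u\preceq v$ with $u\notin Y\ni v$.
If $u,v$ share a twig of $T_j$ or a member of $\mathcal B_j$, then label $D$ by $(i,j,1)$.
Otherwise $\lev(u)<\lev(v)$ in some $T_j$, and we label $D$ by $(i,j,2)$.

Suppose that $D'$, with corresponding data $Y',u',v'$, gets the same label.
The sides $Y,Y'$ are nested, say $Y\subseteq Y'$.
Then $v,v'\in Y'$ and $u'\notin Y'$.

Let $\tau=1$.
Then $Y'$ cuts the twig or member $B'$ containing $u',v'$.
By (P1) or $(*)$, it meets no other twig of $T_j$ or member of $\mathcal B_j$, respectively.
Hence $v\in B'\subseteq D'$, and $D=D'$.

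Let $\tau=2$, and consider levels in $T_j$.
Suppose that $\lev(v)\ne\lev(v')$.
Let $A$ be the level set up to $\lev(v')$ if $\lev(v)>\lev(v')$, and up to $\lev(v')-1$ otherwise.
Then $A$ contains $u'$ and exactly one of $v,v'$, while $L_j\setminus A$ contains $q_j$ and the other one.
So $Y'$ is not legal for $T_j$, contradicting (P2).
Hence $\lev(v)=\lev(v')$.
This gives $u\preceq v'$ and $u'\preceq v$, and again $D=D'$.
\end{proof}

The pieces that are not long will require no choice, because of the following observation.

\begin{lem}\label{lem:generate}
Let $X$ be an ideal avoiding all $q_j$, and let $P\subseteq X$ contain all $p_j$.
Suppose that $X$ is not the smallest ideal containing $P$ and the long pieces in $X$.
Then there is a piece $D\subseteq X\setminus P$ such that $D$ and $X\setminus D$ are legal for all pinned trees.
\end{lem}
\begin{proof}
Let $X_0$ be that smallest ideal, and $D$ a maximal piece in $X\setminus X_0$.
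Then $X\setminus D$ is an ideal containing $P$.
Since $D$ is not long, it meets each pinned tree in a union of twigs of one level.
Now apply (P3).
\end{proof}

\subsection{Algorithm for trees of arbitrary degree}
To solve {\sc Opening}, we guess the opened trees, then a pair of pins for each of them, and finally the long pieces in $X$.
The number of guesses must depend exponentially only on the number $t$ of opened trees.
Below, ``branch'' as a verb means that all listed options are tried.

\begin{description}
\item[Algorithm~1 (for {\sc Opening}):]
\item[Input:] A prime set $C$ and an integer $t$ with $1\le t\le k$.
\item[Step 1:] Branch over the sets $J$ of $t$ inner trees and the ordered pairs $(z,z')$ of distinct marks.
Regard all blocks other than $L_j$ ($j\in J$) as intact.
Initially no pin is defined.
\item[Step 2:] Repeat the following until all trees in $J$ have both pins.
Let the {\it classes} be the components of the hypergraph on $C$ formed by the intact blocks and the twigs of the trees that already have both pins.
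\begin{description}
\item[2-1:] If some class contains a leaf $y$ of a tree $T_i$ lacking $p_i$ and a leaf $y'$ of a tree $T_j$ lacking $q_j$ (possibly $i=j$), then fix one such choice, and branch into $p_i:=y$ and $q_j:=y'$.
\item[2-2:] Otherwise, suppose that some $p_i$ is undefined.
Call a class {\it active} if it meets a tree $T_i$ lacking $p_i$.
The {\it candidates} are the class of $z$, if active, and, for each $T_j$ that has both pins and meets an active class, one active class containing a leaf of $T_j$ of the least possible level.
Branch over the candidates.
In the chosen class, fix a leaf of a tree $T_i$ lacking $p_i$, and let it be $p_i$.
\item[2-3:] Otherwise, do the same with $p$ and $q$ exchanged, levels reversed, and $z'$ in place of $z$.
\end{description}
Abandon the run if there is no candidate or if $p_j=q_j$ for some $j$.
\item[Step 3:] Form the pinned system on $C$ with pinned trees $J$, a bundle $\{L_i\}$ for each other inner tree, and a bundle consisting of the branches of $C$ in $T_i$ for each $L_i$ cut by $C$.
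Abandon the run if it has more than $4kt$ long pieces.
For each set of at most $t$ long pieces, let $X$ be the smallest ideal containing them, $z$, and all $p_j$.
Output $(X,C\setminus X)$ if it is a split into legal sets that opens exactly $t$ trees. \qqed
\end{description}

\begin{prop}\label{prop:algo1}
Algorithm~{\rm 1} outputs $k^{O(t)}$ splits in $k^{O(t)}n^{O(1)}$ time.
If $C$ is buildable and $|C|\ge2$, then it outputs a valid split for some $t$.
\end{prop}
\begin{proof}
(Validity).
Take $X,z,z'$ as in Proposition~\ref{prop:normal}, and follow the run in which $J$ is the set of opened trees.
We show that Step~2 always has an option keeping every $p_j$ in $X$ and every $q_j$ outside $X$.
As long as this holds, $X$ cuts no class by (P3).
This settles Step~2-1.

Consider Step~2-2.
By (ii), a sequence $z=y_0,\dots,y_m$ links $z$ in $X$ to a leaf of a tree lacking its pin $p$.
Let $y_s$ be its first term in an active class.
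If $s=0$, then the class of $z$ is a candidate contained in $X$.
Otherwise $y_{s-1}$ and $y_s$ are in different classes, and so they share a branch $B$ of $X$ in an opened tree $T_j$.
The pin $p_j$ is defined, since the class of $y_{s-1}$ is not active.
The pin $q_j$ is defined, since Step~2-1 does not apply to the class of $y_s$.
The side $B$ avoids $q_j$ and does not lie in a twig, and so it is a level set.
Therefore all leaves of $T_j$ of level at most $\lev(y_s)$ are in $X$.
The candidate of $T_j$ contains such a leaf, and hence lies in $X$.
Step~2-3 is symmetric.

In Step~3, take a legal hierarchy on $C$ in which $X$ and $C\setminus X$ are the children of $C$, and let $S$ be its unrooted tree.
It displays the inner trees by (P2).
Its sides contained in $X$ or $C\setminus X$ are members of the hierarchy, and so $(*)$ follows from Lemma~\ref{lem:branch}~(2).
Thus $X$ fits, and there are at most $4kt$ long pieces by Lemma~\ref{lem:label}.

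Apply Lemma~\ref{lem:generate} with $P:=\{z\}\cup\{p_j\mid j\in J\}$.
A piece $D$ as in its conclusion would be movable from $X$ and avoid $z$, contradicting (i).
So $X$ is the smallest ideal containing $P$ and its long pieces.
Two pieces long in the same tree are comparable: if they contain leaves of levels $a<b$ and $a'<b'$ with $a\le a'$, then $a<b'$.
Hence one long piece for each of the $t$ trees suffices, and the split is output.

(Complexity).
Step~2 has $2t$ rounds with at most $t+1$ options each.
The total number of options is at most $k^t(2k)^2(t+1)^{2t}(4kt+1)^t=k^{O(t)}$.
\end{proof}

\begin{description}
\item[Algorithm~2 (for testing whether a prime set $C$ is buildable):]
\item[Step 1:] Accept if $|C|=1$. Otherwise let $u$ be the number of inner trees, and reject if $u=0$.
\item[Step 2:] For $t=1,\dots,u$ and for each split output by Algorithm~1, apply Algorithm~2 to all prime parts of its two sets.
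Accept if, for some split, all of them are accepted. Otherwise reject. \qqed
\end{description}

\begin{thm}\label{thm:general}
Applying Algorithm~{\rm 2} to the prime parts of $V$ solves \TC\ in $k^{O(k)}n^{O(1)}$ time.
\end{thm}
\begin{proof}
(Validity).
By induction on $|C|$ and Proposition~\ref{prop:algo1}, the algorithm accepts exactly the buildable prime sets.
The accepted splits yield a legal hierarchy.

(Complexity).
Choose $M=k^{O(1)}$ so that Algorithm~1 tries at most $M^t$ options.
We show that, for $u\ge1$, at most $(4M)^u$ options are tried in the whole recursion.
After a split opening $t$ trees, the prime parts have at most $u-t$ inner trees in total, and parts without inner trees stop in Step~1.
By induction, the recursive calls for this split try at most $(4M)^{u-t}$ options in total.
Finally, $\sum_{t=1}^uM^t(1+(4M)^{u-t})\le(4M)^u$.
Each option takes polynomial time.
\end{proof}

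\section{Binary trees}\label{sec:binary}
\subsection{Essential sets and {\sc Listing}}
For binary trees we replace the recursion with dynamic programming over $2^{O(k)}$ sets.
One procedure will list both the prime sets and their splits.
We therefore state it for an arbitrary collection of at most $k$ binary trees whose leaf sets cover a set $W$, together with a set $Z$ of at most $2k$ {\it terminals} meeting every leaf set.
In this subsection, ``legal'' refers to this collection.

A set $Y\subseteq W$ is {\it grounded} if each of its taxa is joined to a terminal by a sequence of taxa of $Y$ in which any two consecutive ones are leaves of a common tree.
A set $X$ is {\it essential} if it satisfies the following.
\begin{itemize}
\item[(a)] $X$ is a side of a binary tree on $W$ displaying the collection.
\item[(b)] $X$ and $W\setminus X$ are grounded.
\item[(c)] There is no nonempty $D\subseteq X\setminus Z$ such that $D$ and $X\setminus D$ are legal and every tree meeting $D$ meets both $X\setminus D$ and $W\setminus X$.
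\end{itemize}
\begin{description}
\item[\underline{\sc Listing}]
\item[Given:] A collection of binary trees with terminals, as above.
\item[Problem:] Compute a family of subsets of $W$ containing all essential sets.
\end{description}

Two savings over Algorithm~1 are possible.
The pins can be found by $O(k)$ binary guesses.
Moreover, a long piece lies on several chains, so its position relative to $X$ can be read from any of them.
The following lemma, in the spirit of~\cite{KOW18,PP21}, exploits the latter fact.

\begin{lem}\label{lem:count}
Let a finite set be covered by at most $k$ linearly ordered subsets $K_j$, called chains.
Suppose that, for every $t$, any $t$ elements meet at least $\sqrt t/2$ chains.
Then at most $e^{11k}$ subsets meet every chain in an initial segment.
\end{lem}
\begin{proof}
Let $\mathcal I$ be the family of these subsets, and let $\sigma$ be an ordering of the chains.
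For $I\in\mathcal I$, let $N_j(\sigma,I)$ be the number of distinct sets $I'\cap K_j$ over all $I'\in\mathcal I$ that agree with $I$ on the chains preceding $K_j$.
Choosing the intersections with the chains one after another, uniformly among the possible ones, shows that $\sum_{I}\prod_jN_j(\sigma,I)^{-1}=1$.
For uniformly random $\sigma$, Jensen's inequality gives
\[
1\ge\sum_{I\in\mathcal I}\exp\Bigl(-\sum_j\mathbb E\ln N_j(\sigma,I)\Bigr).
\]
It suffices to prove $\mathbb E\ln N_j(\sigma,I)\le11$ for fixed $I$ and $j$.

Let $a$ be the largest number such that the last $a$ elements of $K_j\cap I$ lie on no chain preceding $K_j$.
Define $b$ in the same way for the first elements of $K_j\setminus I$.
Then $N_j\le1+a+b\le(1+a)(1+b)$.
If $a\ge t$, then $K_j$ comes first among the chains meeting a fixed set of $t$ of its elements.
This has probability at most $2/\sqrt t$.
Hence
\[
\mathbb E\ln(1+a)=\sum_{t\ge1}\Pr[a\ge t]\ln(1+1/t)\le2\sum_{t\ge1}t^{-3/2}<5.3,
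\]
and the same holds for $b$.
\end{proof}

In the next algorithm, to {\it query} a taxon means to branch into adding it to $P$ and adding it to $Q$.
Runs with $P\cap Q\neq\emptyset$ are abandoned.

\begin{description}
\item[Algorithm~3 (for {\sc Listing}):]
\item[Step 1:] Start with $P=Q=\emptyset$, and query all terminals.
\item[Step 2:] Call a taxon {\it eligible} if it is a leaf of a tree that does not meet the current $P$.
While some tree $T_j$ meets $P$, has an eligible leaf, and is not retired, do the following.
\begin{description}
\item[2-1:] If $T_j$ does not meet $Q$, then query any eligible leaf of $T_j$.
\item[2-2:] Otherwise pin $T_j$ at a leaf $p\in P$ and a leaf $q\in Q$, and query an eligible leaf of least level.
If it is added to $Q$, then {\it retire} $T_j$.
\end{description}
\item[Step 3:] Cancel all retirements, and repeat Step~2 with $P$ and $Q$ exchanged.
\item[Step 4:] Pin each tree meeting both $P$ and $Q$ at some $p_j\in P$ and $q_j\in Q$.
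For each other tree take the bundle $\{L_j\}$.
Call a long piece {\it free} if it is disjoint from $P\cup Q$.
Enumerate the ideals $I$ of the poset of free long pieces, stopping after $e^{11k}$ of them.
For each $I$, output the smallest ideal of $\preceq$ containing $P$ and the pieces in $I$. \qqed
\end{description}

\begin{prop}\label{prop:algo3}
Algorithm~{\rm 3} solves {\sc Listing} with $2^{O(k)}$ sets in $2^{O(k)}|W|^{O(1)}$ time.
\end{prop}
\begin{proof}
(Validity).
Let $X$ be essential, and follow the run with $P\subseteq X$ and $Q\subseteq W\setminus X$.
We claim that, after Step~2, every tree meeting $X$ meets $P$.
Suppose not.
Since $X$ is grounded and its terminals are in $P$, some eligible taxon $y\in X$ is a leaf of a tree $T_j$ meeting $P$.
Then $T_j$ is retired.
At its retirement $y$ was already eligible, and so a leaf of level at most $\lev(y)$ was found outside $X$.
This contradicts (P3), since $T_j$ is binary.
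Similarly, after Step~3 every tree meeting $W\setminus X$ meets $Q$.

Thus the pinned trees in Step~4 are exactly those whose leaf sets are cut by $X$.
By (a), $X$ fits the system; here $(*)$ is trivial.
The member of each bundle contains a terminal, and hence is not contained in a free piece.
Consequently, the label given to a free long piece by Lemma~\ref{lem:label} involves only pinned trees that meet it.
So $t$ free long pieces meeting $s$ pinned trees in total satisfy $t\le4s^2$.
The free long pieces meeting one pinned tree form a chain by (P3).
By Lemma~\ref{lem:count}, the enumeration is completed.
In particular, it reaches the set $I$ of free long pieces in $X$.

A long piece in $X$ that is not free meets $P$.
Hence, if the output for $I$ were not $X$, Lemma~\ref{lem:generate} would give a piece $D\subseteq X\setminus P$.
It contains no terminal, and therefore meets only pinned trees.
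These meet $X\setminus D$ and $W\setminus X$ at their pins, and $D$ and $X\setminus D$ are legal.
This contradicts (c).

(Complexity).
Each query in Step~2 makes a new tree meet $P$, makes a new tree meet $Q$, or retires a tree.
So every run has at most $2k+3k+3k$ queries.
The ideals of a poset can be enumerated with polynomial delay, by choosing an undecided element and either including everything below it or excluding everything above it.
The output has at most $2^{8k}e^{11k}$ sets.
\end{proof}

\subsection{Algorithm for binary trees}
Suppose now that $T_1,\dots,T_k$ are binary.
By (P2), a legal set $C$ has at most two branches in each tree, and hence every block contains a mark.
The {\it derived collection} of $C$ consists of the inner trees and, for each branch $B$ in a tree $T_i$, the restriction of $T_i$ to $B$.
Its terminals are the marks of $C$.
It has at most $2k$ trees, all binary, and their leaf sets cover $C$.

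\begin{description}
\item[Algorithm~4 (for binary trees):]
\item[Step 1:] Apply Algorithm~3 to the input trees and their terminals.
Add $V$ to the output, and let $\mathcal F$ be the family of its members that are legal, prime, and have an inner tree.
Accept all singletons.
\item[Step 2:] For each $C\in\mathcal F$ in increasing order of size, apply Algorithm~3 to the derived collection of $C$.
Accept $C$ if some output $X$ gives a split into two legal sets all of whose prime parts are accepted.
\item[Step 3:] Report compatibility if and only if all prime parts of $V$ are accepted. \qqed
\end{description}

\begin{thm}\label{thm:binary}
Algorithm~{\rm 4} solves \TC\ for binary trees in $2^{O(k)}n^{O(1)}$ time.
\end{thm}
\begin{proof}
(Validity).
Every accepted set is buildable, and its hierarchy is obtained from the accepted splits.
Conversely, suppose that the input is compatible.
Call $C$ {\it good} if it belongs to a legal hierarchy on $V$ and $V\setminus C$ is grounded with respect to the input trees.
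The set $V$ is good.

Every component $C'$ of a good set $C$ is good.
Indeed, the hierarchy below $C$ can be replaced with one containing $C'$.
Moreover, a taxon of $C\setminus C'$ is a leaf of some $T_i$.
Either $T_i$ has a leaf outside $C$, or it is inner for $C$, in which case $L_i$ avoids $C'$ and contains a terminal.
So $V\setminus C'$ is grounded.
Thus the prime parts of a good set are good, and it suffices to prove by induction that every good prime set $C$ with $|C|\ge2$ is accepted.

We first show that $C\in\mathcal F$.
The set $C$ has an inner tree, and so contains a terminal.
If $C\neq V$, then it is essential for the input trees.
Condition (a) is clear, and $C$ is grounded because it is prime.
A set $D$ as in (c) would meet no inner tree and, by Lemma~\ref{lem:branch}~(2), cut no branch.
This is impossible since $C$ is prime.

Next take $(X,C\setminus X)$ as in Proposition~\ref{prop:normal}.
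We show that $X$ is essential for the derived collection.
Condition (a) follows from (P2) applied to a legal hierarchy on $C$ with this split.
Every taxon of $C$ lies in an intact block, which contains a mark and is not cut by $X$, or in an opened tree.
Together with (ii), this gives (b).
A set $D$ as in (c) would meet no intact block.
It would then be movable from $X$ and avoid $z$, contradicting (i).
So $X$ is listed in Step~2.

Finally, $X$ and $C\setminus X$ are good.
They belong to a legal hierarchy on $V$, obtained by replacing the hierarchy below $C$.
By (b), every taxon of $C\setminus X$ is joined within $C\setminus X$ to a mark.
A mark is a terminal or shares an input tree with a taxon of the grounded set $V\setminus C$.
Hence $V\setminus X$ is grounded, and the same argument applies to $C\setminus X$.
By induction, the prime parts of both sets are accepted, and so is $C$.

(Complexity).
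By Proposition~\ref{prop:algo3}, $|\mathcal F|=2^{O(k)}$, and each member takes $2^{O(k)}n^{O(1)}$ time.
\end{proof}

Theorems~\ref{thm:general} and~\ref{thm:binary} give Theorem~\ref{thm:upper}.

\section{Lower bound}\label{sec:lower}
\subsection{{\sc Bead Placement}}
We use the following consequence of ETH, obtained from the sparsification lemma~\cite{IPZ01} and the standard reduction of occurrences~\cite{Tovey84}.
There is no $2^{o(N)}$-time algorithm for the satisfiability of formulas with $N$ variables in which every clause has at most three literals and every variable occurs in at most three clauses.
We shall encode such a formula by $O(N/\log N)$ trees, through an intermediate problem.
\begin{description}
\item[\underline{\sc Bead Placement}]
\item[Given:] A set of {\it stations} and a set of {\it strings}.
Each string runs from one station to another and carries a sequence of {\it beads}.
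Each station has a list of nonempty {\it forbidden sets} of beads, taken from the strings incident to it.
\item[Problem:] For each string, place an initial segment of its beads at its first station and the remaining beads at its second, so that no station receives all beads of one of its forbidden sets.
\end{description}
The {\it weight} of a string is its number of beads plus the number of occurrences of its beads in forbidden sets.
The {\it load} of an instance is the maximum, over all stations, of the total weight of the incident strings.

\begin{prop}\label{prop:bead}
A formula as above can be transformed in polynomial time into an equivalent instance of {\sc Bead Placement} with $O(N/\log N)$ strings and load $O(N^{0.9})$.
\end{prop}
\begin{proof}
Let $\ell:=\lceil(\log_2N)/20\rceil$ and $d:=2^\ell$, where $N\ge2$.
Divide the variables into $\lceil N^{1/3}\rceil$ groups of size $O(N^{2/3})$, and do the same for the clauses.
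These groups are the stations.
For a variable group $A$ and a clause group $B$, divide the variables of $A$ occurring in $B$ into {\it packets} of size $\ell$ and at most one smaller packet.
There are at most $3N/\ell+\lceil N^{1/3}\rceil^2=O(N/\log N)$ packets, and each station is involved in $O(N^{2/3})$ of them.
For each packet, fix a surjection from the {\it values} $0,\dots,d-1$ onto its truth assignments.

A packet of $A$ and $B$ gets two strings from $A$ to $B$, with beads $\beta_1,\dots,\beta_{d-1}$ and $\gamma_1,\dots,\gamma_{d-1}$.
At both stations, forbid $\{\beta_a,\gamma_{d-a}\}$ for $a=1,\dots,d-1$.
Let $x$ and $x'$ be the numbers of beads of the two strings placed at $A$.
The sets at $A$ express $x+x'\le d-1$, and those at $B$ express $x+x'\ge d-1$.
We regard $x$ as the value of the packet.
Given $x+x'=d-1$, we have
\[
x=a\iff\beta_a,\gamma_{d-1-a}\text{ are at }A\iff\beta_{a+1},\gamma_{d-a}\text{ are at }B,
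\]
where beads with index $0$ or $d$ are omitted; at least one bead remains in each condition.
Hence a station can exclude any combination of values of its packets by one forbidden set.

At each variable group, exclude the pairs of values of two packets that disagree on a common variable.
At each clause group, for each clause, exclude the falsifying combinations of values of the at most three packets of this station that contain its variables.
Feasible placements exist if and only if the formula is satisfiable.
Every string has weight $O(\ell d^3)$, and so the load is $O(N^{2/3}\ell d^3)=O(N^{0.9})$.
\end{proof}

\subsection{Reduction to \TC}
Each string will be represented by one tree.
All other constraints are quartet trees, and a node of large degree allows many of them to share one input tree.

\begin{prop}\label{prop:trees}
An instance of {\sc Bead Placement} with $m\ge1$ strings and load $\lambda$ can be transformed in polynomial time into an equivalent instance of \TC\ with at most $m+2\lambda+1$ trees.
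\end{prop}
\begin{proof}
Introduce a taxon $\omega$, taxa $z_A,u_A$ for each station $A$, and taxa $a_\beta,b_\beta$ for each bead $\beta$.
For each forbidden set $\{\beta_1,\dots,\beta_r\}$ of a station $A$, introduce new taxa $s_1,\dots,s_{r-1}$, and put $s_0:=z_A$ and $s_r:=u_A$.
Consider the following quartet trees:
\begin{align}
a_\beta b_\beta&\,||\,u_Au_B&&\text{for each bead $\beta$ on a string from $A$ to $B$},\label{eq:q1}\\
s_{j-1}s_j&\,||\,a_{\beta_j}\omega&&\text{for each forbidden set and each $j=1,\dots,r$}.\label{eq:q2}
\end{align}
Each of them involves one bead, and the two stations of its string are called its {\it ends}.
A station is an end of at most $\lambda$ quartet trees.
So we can greedily color the quartet trees with $2\lambda$ colors such that two of the same color have no common end, and hence no common taxon except $\omega$.

A {\it cherry} is a node adjacent to two leaves.
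The input trees are as follows.
\begin{itemize}
\item[(T1)] For each string from $A$ to $B$ with beads $\beta_1,\dots,\beta_h$, the binary caterpillar with leaves in the order $z_A,a_{\beta_1},b_{\beta_1},\dots,a_{\beta_h},b_{\beta_h},z_B$.
\item[(T2)] One tree whose center is adjacent to $\omega$ and to a cherry on $\{z_A,u_A\}$ for each station $A$.
\item[(T3)] For each color used, a tree on the taxa of its quartet trees.
The center is adjacent to a cherry on the left pair of each quartet tree, and directly to all other taxa.
\end{itemize}
A tree (T3) displays all quartet trees of its color.

Suppose that a tree $S$ displays the input.
We may assume that $S$ is binary, and we root it at $\omega$.
Let $m_A$ be the lowest common ancestor of $z_A$ and $u_A$.
By (T2), the subtrees rooted at the nodes $m_A$ are pairwise disjoint.
Let $S_A$ be the subtree rooted at the child of $m_A$ above or equal to $z_A$.

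Let $\beta$ be a bead on a string from $A$ to $B$.
By (T1), some edge $e$ separates $z_A,a_\beta$, and the taxa of the earlier beads from $b_\beta,z_B$, and the taxa of the later beads.
This edge lies on the $z_A$--$z_B$ path and on the $a_\beta$--$b_\beta$ path.
By \eqref{eq:q1}, the latter path shares no node with the $u_A$--$u_B$ path, which contains the $m_A$--$m_B$ path.
Hence $e$, and the whole $a_\beta$--$b_\beta$ path, lie in $S_A$ or in $S_B$.
Place $\beta$ at $A$ or $B$ accordingly.
If $e$ is in $S_A$, then so are the taxa of all earlier beads.
Thus the beads at $A$ form an initial segment.

Assume that $A$ receives all of its forbidden set $\{\beta_1,\dots,\beta_r\}$.
Since $s_0$ is in $S_A$ and $s_r$ is not, there is $j$ such that $s_{j-1}$ is in $S_A$ and $s_j$ is not.
The lowest common ancestor of these two is $m_A$ or an ancestor of $m_A$, and hence is an ancestor of $a_{\beta_j}$.
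This contradicts \eqref{eq:q2}.
So the placement is feasible.

Conversely, take a feasible placement.
For each station $A$, start with $N_A:=\{z_A\}$ and $U_A:=\{u_A\}$.
For each forbidden set of $A$, choose $j^*$ such that $\beta_{j^*}$ is not at $A$.
Add $s_j$ to $N_A$ for $0<j<j^*$, and to $U_A$ for $j^*\le j<r$.
Next form an increasing chain of sets from $N_A$ by adding, one at a time, the taxa of the beads placed at $A$.
We add them string by string, in the order in which they follow $z_A$ in the caterpillar.
Let $N_A^*$ be the last set of the chain, and let $C_A:=N_A^*\cup U_A$.
The sets $C_A$ are pairwise disjoint and avoid $\omega$.
So the chains and the sets $U_A,C_A$ form a laminar family.
Let $S$ be a phylogenetic tree having all these sets as sides.

In a caterpillar (T1) from $A$ to $B$, an initial segment of the leaves is cut out by a set in the chain of $A$, or its complement is cut out by a set in the chain of $B$.
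So $S$ displays (T1), and it displays (T2) by the sets $C_A$.
For (T3), observe that all taxa of a quartet tree other than $\omega$ lie in the sets $C_A$ of its two ends.
It therefore suffices to find, for each quartet tree, a side contained in one of these two sets that includes the left pair and avoids the right pair.
For \eqref{eq:q1}, take $N_A^*$ or $N_B^*$, according to where $\beta$ is placed.
For \eqref{eq:q2}, take $N_A$ if $j<j^*$, $C_A$ if $j=j^*$, and $U_A$ if $j>j^*$.
Thus the input is compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Propositions~\ref{prop:bead} and~\ref{prop:trees} transform a formula with $N$ variables into an equivalent instance with $n=N^{O(1)}$ and $k=O(N/\log N)$.
Then $k\log k=O(N)$.
A $2^{o(k\log k)}n^{O(1)}$-time algorithm would decide satisfiability in $2^{o(N)}$ time, contradicting ETH.
\end{proof}

\section{Concluding remark}\label{sec:remark}
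We close with three limitations.
First, the algorithm of~\cite{BPSS17} is linear in the input size for fixed $k$, whereas ours are only polynomial.
We do not know whether the optimal dependence on $k$ can be combined with a linear dependence on the input size.
Second, we have not optimized the constants in the exponents, and the base in Theorem~\ref{thm:binary} is too large for practical use.
Third, \cite{BPSS17} also treats the agreement problem, in which the restriction of the output to $L_i$ must be equal to $T_i$.
For binary input trees, agreement coincides with compatibility, and so Theorem~\ref{thm:binary} gives the optimal bound.
For trees of arbitrary degree, our results do not determine its complexity.

\end{document}
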